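\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\numberwithin{equation}{subsection}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\ev}{\operatorname{ev}}

\title[Denjoy--Carleman mappings: a short proof]
{A Short Proof of the Convenient Setting for non-Quasianalytic
Denjoy--Carleman Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a logarithmically convex, non-quasianalytic weight sequence.
Kriegl, Michor, and Rainer showed that $C^M$-mappings between convenient
vector spaces are detected by $C^M$-curves, and that
$C^M(E\times F,G)\cong C^M(E,C^M(F,G))$ if $M$ has moderate growth.
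We give a short and self-contained proof of both theorems.
The test curves are built from translates of one flat function, and the passage
from $C^M(E,C^M(F,G))$ to $C^M(E\times F,G)$ reduces to differentiating the
evaluation mapping along a line.
\end{abstract}

\maketitle

\section{Introduction}

A smooth function belongs to the Denjoy--Carleman class $C^M$ if its $k$-th
derivatives are locally bounded by $C\rho^k k!\,M_k$. For non-quasianalytic
$M$, Kriegl, Michor, and Rainer \cite{KMRc} extended these classes to
convenient vector spaces. Their main results are that a mapping is $C^M$ as soon
as it is $C^M$ along $C^M$-curves \cite[3.9]{KMRc}, and that the $C^M$-mappings
form a cartesian closed category if $M$ has moderate growth
\cite[5.3 and 5.5.1]{KMRc}. We reprove these theorems in full generality in
(\ref{thm:curves}) and (\ref{thm:exp}). The uniform boundedness principle
\cite[4.1]{KMRc} is obtained on the way, see (\ref{thm:ubp}).

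The proofs of \cite{KMRc} were reworked in \cite{KMRq}, where stability under
derivation was removed from the theorem on curves. The closest later work is
\cite{KMRu}; see also \cite{Schindl} and \cite{KMRt}. It simplifies and extends
the exponential law by testing with mappings defined on Banach spaces. It needs
Whitney jets on Banach spaces, and for testing along curves it still depends on
\cite{KMRc} and \cite{KMRq}. The present proof differs from the earlier ones in
three places.

\emph{The test curves.}
In \cite[3.6]{KMRc} and \cite[Section 2.2]{Rainer} a cutoff function is dilated.
Dilation increases $\rho$, so one needs a second, smaller non-quasianalytic
weight sequence and a separate argument at the point where the supports
accumulate. We shrink supports by translation, which keeps $\rho$ fixed.
The test curve is then an absolutely convergent series in one Banach space, see
(\ref{lem:curve}). It is used to estimate all directional derivatives at once.
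Smoothness is deduced from that estimate, so it needs no test of its own.

\emph{The dependence of $\rho$ on a linear functional.}
The papers above control this by Baire arguments on dual spaces and by a
projective description with submultiplicative sequences $(r_k)$. We observe
instead that a failing estimate is witnessed by a sequence of finite jets.
After the $n$-th jet is rescaled by $1/n$, all these jets lie in one bounded set,
see (\ref{lem:jets}).

\emph{The exponential law.}
In \cite[5.3]{KMRc} the direction from $C^M(E,C^M(F,G))$ to
$C^M(E\times F,G)$ rests on difference quotients, Silva spaces, and Baire
topologies on their duals. Here it is an application of the theorem on curves to
the evaluation mapping, whose derivatives along a line have only two terms,
see (\ref{lem:ev}).

Besides calculus in Banach spaces we use only the Hahn--Banach and
Banach--Steinhaus theorems and the basic properties of convenient vector spaces
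listed in (\ref{sec:convenient}). In particular we do not invoke the
Denjoy--Carleman theorem, Boman's theorem, or the smooth exponential law.

Several ideas are borrowed. Placing a sequence of bad points and directions on
one curve is due to Boman \cite{Boman}. The product of a flat function with its
reflection appears in \cite[19.10]{Rudin}. Mollification followed by polarization
is used for Boman's theorem in \cite[3.4]{KM97}. The seminorms in
(\ref{lem:jets}) are an elementary relative of the projective descriptions in
\cite{Komatsu} and \cite[9.2]{KM97}. The estimate for Fa\`a di Bruno's formula
is classical \cite{Roumieu}, and moderate growth is used exactly as in
\cite[5.3]{KMRc}. Deriving an exponential law from the evaluation mapping is
customary for smooth mappings, see \cite[Section 2.2]{Schmeding}, and a formula
like the one in (\ref{lem:ev}) occurs in \cite[4.2]{KMRc}.

\section{Review of Denjoy--Carleman functions and convenient vector spaces}

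\subsection{Weight sequences}
Let $\N=\{0,1,2,\dots\}$. The index $n$ always runs through the positive integers.
A \emph{weight sequence} is an increasing sequence $M=(M_k)_{k\in\N}$ with
$M_0=1$ which is logarithmically convex, i.e., $M_{k+1}/M_k$ is increasing.
Stability under derivation is not assumed. We abbreviate
\[
N_k:=k!\,M_k .
\]
Comparing products of consecutive quotients gives $M_iM_j\le M_{i+j}$, and
$M_iM_j\le M_1M_{i+j-1}$ for $i,j\ge1$. The second inequality, applied $j$
times, yields
\begin{equation}\label{eq:comp}
M_j\,M_{\alpha_1}\cdots M_{\alpha_j}\le M_1^j\,M_k
\qquad\text{if }\alpha_i\ge1\text{ and }\alpha_1+\dots+\alpha_j=k .
\end{equation}
The sequence $M$ has \emph{moderate growth} if $M_{i+j}\le H^{i+j}M_iM_j$ for
some $H\ge1$ and all $i,j$. With $\sigma=2H$ we then have
\begin{equation}\label{eq:mg}
N_{i+j}\le\sigma^{i+j}N_iN_j .
\end{equation}

\subsection{$C^M$-functions of one variable}
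For a closed interval $I$, a Banach space $X$, and $\rho>0$, let
$C^M_\rho(I,X)$ be the Banach space of all smooth $g:I\to X$ with
\[
\|g\|_{\rho,I}:=\sup\Big\{\frac{\|g^{(k)}(t)\|}{\rho^kN_k}:
k\in\N,\ t\in I\Big\}<\infty .
\]
We omit $X$ if $X=\R$. By the Leibniz rule and $M_iM_j\le M_{i+j}$,
\begin{equation}\label{eq:product}
\|gh\|_{2\rho,I}\le\|g\|_{\rho,I}\,\|h\|_{\rho,I}
\qquad\text{for }g,h\in C^M_\rho(I).
\end{equation}
A real function on an open interval is $C^M$ if its restriction to each compact
subinterval $I$ lies in some $C^M_\rho(I)$. The $C^M$-functions on $\R$ form
the locally convex space
\[
\cE:=\varprojlim_{I\text{ compact}}\ \varinjlim_{\rho}\ C^M_\rho(I).
\]
The sequence $M$ is \emph{non-quasianalytic} if there is a $C^M$-function on
an open interval which is not identically zero but is flat at some point, i.e.,
has zero Taylor series there. Restriction to segments shows that it makes no
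difference to allow functions of several variables in this definition.

\subsection{Convenient vector spaces}\label{sec:convenient}
Let $E$ be a real Hausdorff locally convex space with continuous dual $E^*$.
A subset of $E$ is bounded if every $\ell\in E^*$ is bounded on it.
By a \emph{disk} we mean a closed, bounded, absolutely convex set $B\subseteq E$.
Its linear span, normed with unit ball $B$, is denoted by $E_B$.
Every bounded set lies in a disk.

The space $E$ is \emph{convenient} if it satisfies the following equivalent
conditions \cite[2.2 and 2.14]{KM97}:
\begin{enumerate}
\item Every $E_B$ is a Banach space.
\item A curve $c:\R\to E$ is smooth if $\ell\circ c$ is smooth for all
$\ell\in E^*$.
\item Every Mackey--Cauchy sequence $(x_n)$ converges. Here Mackey--Cauchy means
that $x_n-x_m\in\mu_{nm}B$ for some bounded set $B$ and reals $\mu_{nm}\to0$.
\end{enumerate}
Banach spaces and finite products of convenient vector spaces are convenient.
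A set $U\subseteq E$ is \emph{$c^\infty$-open} if and only if
$U_B:=U\cap E_B$ is open in $E_B$ for every disk $B$ \cite[2.13]{KM97}.

\subsection{Definition: $C^M$-mappings}\label{sec:def}
We use the definitions of \cite[3.1]{KMRc}. Let $E$ and $F$ be convenient and
let $U\subseteq E$ be $c^\infty$-open.

A curve $c:\R\to E$ is a \emph{$C^M$-curve} if $\ell\circ c\in\cE$ for all
$\ell\in E^*$. Such a curve is smooth. A smooth curve $c$ is
\emph{strongly $C^M$} if for each compact interval $I$ there is $\rho>0$ such that
$\{c^{(k)}(t)/(\rho^kN_k):k\in\N,\ t\in I\}$ is bounded. It is then a $C^M$-curve.

A mapping $f:U\to F$ is \emph{smooth} if it takes smooth curves to smooth
curves. It is \emph{$C^M$} if it is smooth and takes $C^M$-curves to
$C^M$-curves. Composites of $C^M$-mappings are clearly $C^M$.
The space $C^M(U,F)$ carries the initial locally convex topology for the mappings
\[
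C^M(U,F)\to\cE,\qquad f\mapsto\ell\circ f\circ c,
\]
where $\ell\in F^*$ and $c$ is a $C^M$-curve in $U$.

Finally, $f$ is \emph{smooth along lines} if $t\mapsto f(a+tv)$ is smooth near
$0$ for all $a\in U$ and $v\in E$. Its $k$-th derivative at $0$ is denoted by
$d_v^kf(a)$; it is homogeneous of degree $k$ in $v$. We write
$d^kf(a)(v_1,\dots,v_k):=d_{v_1}\cdots d_{v_k}f(a)$ when this exists.

\begin{lemma}\label{lem:jets}
For a bounded sequence $(t_n)$ in $\R$ and any sequence $(k_n)$ in $\N$ put
\[
p(g):=\sup\Big\{\frac{|g^{(j)}(t_n)|}{n^jN_j}: n\ge1,\ 0\le j\le k_n\Big\}.
\]
\begin{enumerate}
\item Each such $p$ is a continuous seminorm on $\cE$.
\item If $c$ is a $C^M$-curve in a convenient vector space, then the set
$\{c^{(j)}(t_n)/(n^jN_j):n\ge1,\ 0\le j\le k_n\}$ is bounded.
\item For $\cB\subseteq\cE$ the following are equivalent:
{\rm(a)} $\cB$ is bounded;
{\rm(b)} every $p$ is bounded on $\cB$;
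{\rm(c)} for each compact interval $I$ there is $\rho$ with
$\sup_{g\in\cB}\|g\|_{\rho,I}<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $I$ be a compact interval containing all $t_n$. On $C^M_\rho(I)$ we have
\[
p(g)\le\|g\|_{\rho,I}\,\sup\{(\rho/n)^j:n\ge1,\ 0\le j\le k_n\}.
\]
The supremum is finite, since only finitely many pairs $(n,j)$ have $n<\rho$.

(2) Each $\ell\in E^*$ is bounded on this set by $p(\ell\circ c)$.

(3) By (1), (a) implies (b), and (c) implies (a) by the definition of $\cE$.
If (c) fails for $I$, choose $g_n\in\cB$, $t_n\in I$, and $k_n$ with
$|g_n^{(k_n)}(t_n)|>n^{k_n+1}N_{k_n}$. The corresponding $p$ satisfies
$p(g_n)>n$, so (b) fails.
\end{proof}

\section{$C^M$-mappings}

From now on $M$ is a non-quasianalytic weight sequence.

\begin{lemma}[Test curves]\label{lem:curve}
There are $\rho>0$ and numbers $0<\varepsilon_n\le1/n$ with the following
property. If $a_n$ and $v_n$ are vectors of norm at most $\varepsilon_n$ in a
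Banach space $X$, then there is $c\in C^M_\rho(\R,X)$ with
$\|c\|_{\rho,\R}\le1$ such that, for each $n$,
\[
c(2^{-n}+t)=a_n+tv_n\qquad\text{for $t$ near }0 .
\]
\end{lemma}

\begin{proof}
Take a nonzero $C^M$-function which is flat at some point. After a reflection it
does not vanish identically to the right of that point. Move the point to the
right as long as the function stays zero, and translate it to the origin.
This gives $h\in C^M_{\rho_0}([0,b])$ which is flat at $0$ and has
$h(\delta)\ne0$ for arbitrarily small $\delta>0$. For such $\delta\le b/2$ put
\[
\chi(t):=h(\delta+t)^2\,h(\delta-t)^2\quad\text{for }|t|\le\delta,
\qquad \chi(t):=0\quad\text{for }|t|>\delta .
\]
Then $\chi$ is smooth, even, nonnegative, and positive at $0$. By
\eqref{eq:product} it lies in $C^M_\rho(\R)$ for $\rho:=4\rho_0$,
\emph{whatever the value of $\delta$}.

Let $\delta_n:=2^{-n}/10$. After normalizing, we obtain even functions
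$\chi_n\in C^M_\rho(\R)$ with integral $1$ and support in
$[-\delta_n,\delta_n]$. Put
$\varepsilon_n:=\min\{1/n,\,1/\|\chi_n\|_{\rho,\R}\}$.
Given $a_n$ and $v_n$, let $\gamma_n(2^{-n}+t):=a_n+tv_n$ for
$|t|\le2\delta_n$, and let $\gamma_n$ vanish elsewhere. Then
\[
\|\chi_n*\gamma_n\|_{\rho,\R}
\le\|\chi_n\|_{\rho,\R}\int_\R\|\gamma_n(t)\|\,dt
\le\|\chi_n\|_{\rho,\R}\cdot4\delta_n\cdot2\varepsilon_n\le2^{-n}.
\]
So $c:=\sum_n\chi_n*\gamma_n$ converges in $C^M_\rho(\R,X)$ and has norm at most $1$.
The $n$-th summand is supported in $[2^{-n}-3\delta_n,2^{-n}+3\delta_n]$, and these
intervals are disjoint. Since $\chi_n$ is even with integral $1$, for
$|t|\le\delta_n$ we get
\[
c(2^{-n}+t)=\int_\R\chi_n(s)\big(a_n+(t-s)v_n\big)\,ds=a_n+tv_n .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lines}
Let $X$ and $F$ be Banach spaces and let $V\subseteq X$ be open and convex.
Suppose that $f:V\to F$ is smooth along lines and that
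$\|d_v^kf(a)\|\le C_k$ for all $k\in\N$, $a\in V$, and $\|v\|\le1$.
Then $f$ is infinitely Fr\'echet differentiable and
$\|d^kf(a)\|_{L^k(X,F)}\le e^kC_k$ on $V$.
\end{lemma}

\begin{proof}
The bound for $k=1$ shows that $f$ is Lipschitz. By Taylor's formula on lines,
$d_v^{k+1}f$ is the locally uniform limit of the difference quotients of
$d_v^kf$ in the direction $v$. By induction, every $d_v^kf$ is continuous.

Assume first that $\dim X<\infty$, and let $f_\eta:=f*\theta_\eta$ be the usual
mollifications. Then $d_v^kf_\eta=(d_v^kf)*\theta_\eta\to d_v^kf$ locally
uniformly as $\eta\to0$. Every $C^\infty$-function $u$ satisfies the
polarization identity
\[
d_{v_1}\cdots d_{v_k}u=\frac1{2^kk!}\sum_{s\in\{\pm1\}^k}
s_1\cdots s_k\;d^k_{s_1v_1+\dots+s_kv_k}u .
\]
Taking $u=f_\eta$, we see that all partial derivatives of $f_\eta$ converge
locally uniformly. Hence $f$ is $C^\infty$. Taking $u=f$, we get
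$\|d^kf(a)\|\le k^kC_k/k!\le e^kC_k$.

For general $X$, apply this on all finite dimensional subspaces. It follows that
$d^kf(a)$ exists, is $k$-linear, and has norm at most $e^kC_k$. Taylor's formula
on these subspaces also gives, for $a,a+v\in V$,
\[
\big\|d^kf(a+v)-d^kf(a)-d^{k+1}f(a)(v,\dots)\big\|_{L^k(X,F)}
\le\tfrac12e^{k+2}C_{k+2}\|v\|^2 .
\]
So $d^{k+1}f$ is the Fr\'echet derivative of $d^kf$.
\end{proof}

Conditions (1)--(4) of the next theorem are those of \cite[3.9]{KMRc}.
Condition (5) organizes the proof, and it is the one we verify in (\ref{lem:ev}).

\begin{theorem}\label{thm:curves}
Let $U$ be $c^\infty$-open in a convenient vector space $E$, and let $F$ be a
Banach space. The following conditions on $f:U\to F$ are equivalent.
\begin{enumerate}
\item $f$ is $C^M$.
\item $f\circ c$ is a $C^M$-curve for every strongly $C^M$-curve $c$ in $U$.
\item $f$ is smooth, and for each disk $B$ and each $x\in U_B$ there are
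$C,\rho>0$ such that
\begin{equation}\label{eq:est}
\|d^kf(a)\|_{L^k(E_B,F)}\le C\rho^kN_k\qquad\text{for all }k\in\N
\end{equation}
holds for all $a$ in a neighborhood of $x$ in $U_B$.
\item $f$ is smooth, and for each disk $B$ and each compact subset $K$ of
$U_B\subseteq E_B$ there are $C,\rho>0$ such that \eqref{eq:est} holds for all
$a\in K$.
\item $f$ is smooth along lines, and for each disk $B$ and each $x\in U_B$ there
are $C,\rho>0$ such that $\|d_v^kf(a)\|\le C\rho^kN_k$ for all $k\in\N$,
all $v\in B$, and all $a$ in a neighborhood of $x$ in $U_B$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) is trivial, and (3) $\Rightarrow$ (4) follows by covering
$K$ with finitely many neighborhoods.

\smallskip
(2) $\Rightarrow$ (5) and (4) $\Rightarrow$ (5).
Fix $B$ and $x\in U_B$, and choose $0<r\le1$ with $x+rB\subseteq U$.
For any $a_n,v_n\in r\varepsilon_nB$, Lemma (\ref{lem:curve}) for $X=E_B$ gives,
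after scaling by $r$, a strongly $C^M$-curve $c$ in $x+rB$ with
\[
c(2^{-n}+t)=x+a_n+tv_n\qquad\text{for $t$ near }0 .
\]
Under either hypothesis $f\circ c$ is smooth. Taking $a_1=0$ and varying
$v_1$, $x$, and $B$, we see that $f$ is smooth along lines.

Suppose that the estimate in (5) fails at $x$. Then for each $n$ there are
$a_n,v_n\in r\varepsilon_nB$ and $k_n\in\N$ with
\[
\|d_{v_n}^{k_n}f(x+a_n)\|>n^{k_n+1}N_{k_n}.
\]
Indeed, if there were none for some $n$, the estimate would hold on
$x+r\varepsilon_nB$ with $C=n$ and $\rho=n/(r\varepsilon_n)$, by homogeneity in $v$.
Under (4), these inequalities contradict \eqref{eq:est} for the compact set
$K=\{x\}\cup\{x+a_n:n\ge1\}$. Under (2), they contradict (\ref{lem:jets}.2) for
the $C^M$-curve $f\circ c$, because
$(f\circ c)^{(k_n)}(2^{-n})=d_{v_n}^{k_n}f(x+a_n)$.

\smallskip
(5) $\Rightarrow$ (3).
By (\ref{lem:lines}), each $f|_{U_B}$ is infinitely Fr\'echet differentiable and
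satisfies \eqref{eq:est} locally. It remains to check that $f$ is smooth.
Let $c$ be a smooth curve in $U$, let $I$ be a compact interval, and let $k\ge1$.
Choose a disk $B$ containing $c^{(j)}(I)$ for all $j\le k+2$. Taylor's formula
for the functions $\ell\circ c$ and the Hahn--Banach theorem give
\[
c^{(j)}(t+s)-c^{(j)}(t)-s\,c^{(j+1)}(t)\in\tfrac12s^2B
\qquad\text{for }j\le k\text{ and }t,t+s\in I .
\]
So $c|_I$ is a $C^k$-curve in the Banach space $E_B$. Hence $f\circ c$ is $C^k$
on $I$, and it obeys Fa\`a di Bruno's formula
\begin{equation}\label{eq:faa}
\frac{(f\circ c)^{(k)}(t)}{k!}
=\sum_{j=1}^k\ \sum_{\substack{\alpha_1+\dots+\alpha_j=k\\ \alpha_i\ge1}}
\frac{d^jf(c(t))}{j!}
\Big(\frac{c^{(\alpha_1)}(t)}{\alpha_1!},\dots,
\frac{c^{(\alpha_j)}(t)}{\alpha_j!}\Big).
\end{equation}
As $I$ and $k$ were arbitrary, $f\circ c$ is smooth. Note that \eqref{eq:faa}
involves only directional derivatives of $f$, so it does not depend on $B$.

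\smallskip
(5) $\Rightarrow$ (1).
By the previous step we may use (4) and \eqref{eq:faa}. Let $c$ be a $C^M$-curve
in $U$, and suppose that $f\circ c$ is not strongly $C^M$. Then there are a
compact interval $I$, points $t_n\in I$, and $k_n\in\N$ with
\begin{equation}\label{eq:bad}
\|(f\circ c)^{(k_n)}(t_n)\|>n^{2k_n+1}N_{k_n}.
\end{equation}
By (\ref{lem:jets}.2) there is a disk $B$ which contains $c(I)$, $c'(I)$, and
all $c^{(j)}(t_n)/(n^jN_j)$ with $j\le k_n$. Then $c|_I$ is Lipschitz as a curve
in $E_B$, so $K:=c(I)$ is compact in $U_B$. Take $C$ and $\rho$ from (4).
For $k=k_n\ge1$, \eqref{eq:faa} and \eqref{eq:comp} give
\begin{align*}
\frac{\|(f\circ c)^{(k)}(t_n)\|}{k!}
&\le\sum_{j=1}^k\ \sum_{\substack{\alpha_1+\dots+\alpha_j=k\\ \alpha_i\ge1}}
C\rho^jM_j\prod_{i=1}^jn^{\alpha_i}M_{\alpha_i}\\
&\le Cn^kM_k\sum_{j=1}^k\binom{k-1}{j-1}(\rho M_1)^j
\le Cn^k(1+\rho M_1)^kM_k .
\end{align*}
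The final bound also holds if $k_n=0$. It contradicts \eqref{eq:bad} as soon as
$n\ge\max\{C,1+\rho M_1\}$.
\end{proof}

\begin{corollary}\label{cor:curves}
Let $E$ and $F$ be convenient and let $U\subseteq E$ be $c^\infty$-open.
\begin{enumerate}
\item A mapping $f:U\to F$ is $C^M$ if and only if $\ell\circ f$ is $C^M$ for all
$\ell\in F^*$, and this holds if and only if $f$ takes $C^M$-curves to
$C^M$-curves.
\item Every $C^M$-curve is a $C^M$-mapping $\R\to E$, and every bounded linear
mapping $E\to F$ is $C^M$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) If $f$ preserves $C^M$-curves, then each $\ell\circ f$ satisfies
(\ref{thm:curves}.2) and so is $C^M$. If each $\ell\circ f$ is $C^M$, then $f$
preserves $C^M$-curves by definition, and it is smooth by
(\ref{sec:convenient}.2). The remaining implication is trivial.

(2) After composition with a continuous linear functional, both kinds of mappings
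satisfy (\ref{thm:curves}.5).
\end{proof}

\section{The $C^M$-uniform boundedness principle}

In the last two sections $E$, $F$, and $G$ are convenient vector spaces, and
$U\subseteq E$ and $W\subseteq F$ are $c^\infty$-open. For $y\in W$ let
$\ev_y:C^M(W,G)\to G$ be the evaluation at $y$. Constant curves show that
$\ell\circ\ev_y$ is continuous for all $\ell\in G^*$. So $\ev_y$ is bounded and
$C^M(W,G)$ is Hausdorff.

\begin{proposition}\label{prop:convenient}
The space $C^M(W,G)$ is convenient.
\end{proposition}

\begin{proof}
Let $f_n-f_m\in\mu_{nm}\cB$, where $\mu_{nm}\to0$ and $\cB$ is bounded.
We may assume that $f_1\in\cB$. Each sequence $(f_n(y))$ is Mackey--Cauchy in $G$,
so it has a limit $f(y)$. Let $c$ be a $C^M$-curve in $W$, let $\ell\in G^*$,
and let $I$ be a compact interval. By (\ref{lem:jets}.3), the functions
$\ell\circ f_n\circ c|_I$ form a Cauchy sequence in one Banach space
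$C^M_\rho(I)$. Their limit there must be $\ell\circ f\circ c|_I$.
Hence $f$ is $C^M$ by (\ref{cor:curves}), and $f_n\to f$ in $C^M(W,G)$.
\end{proof}

\begin{theorem}[Uniform boundedness principle]\label{thm:ubp}
Let $T:E\to C^M(W,G)$ be linear. Then $T$ is bounded if and only if
$\ev_y\circ T$ is bounded for all $y\in W$.
\end{theorem}

\begin{proof}
Necessity is clear. For sufficiency, fix a disk $B\subseteq E$, a $C^M$-curve $c$
in $W$, and $\ell\in G^*$, and put $S(x):=\ell\circ T(x)\circ c\in\cE$.
The functionals $x\mapsto S(x)^{(j)}(t)$ are continuous on the Banach space $E_B$.
For $j=0$ this is the hypothesis. It follows for $j+1$ by the Banach--Steinhaus
theorem, since derivatives are pointwise limits of sequences of difference
quotients. For $p$ as in (\ref{lem:jets}), $p\circ S$ is therefore a pointwise
finite supremum of continuous seminorms on $E_B$. By the Banach--Steinhaus theorem
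it is bounded on $B$. So $S(B)$ is bounded by (\ref{lem:jets}.3).
\end{proof}

\section{Exponential law}

\begin{lemma}\label{lem:ev}
The evaluation mapping $\ev:C^M(W,G)\times W\to G$ is $C^M$.
\end{lemma}

\begin{proof}
Let $(\gamma,c)$ be a $C^M$-curve in $C^M(W,G)\times W$ and let $\ell\in G^*$.
For $h\in C^M(W,G)$ write $\tilde h:=\ell\circ h\circ c\in\cE$, and define
\[
\Phi:C^M(W,G)\times\R\to\R,\qquad\Phi(h,t):=\tilde h(t).
\]
Then $\ell(\ev(\gamma(t),c(t)))=\Phi(\gamma(t),t)$. By (\ref{cor:curves}) it
suffices to show that $\Phi$ is $C^M$. Its domain is convenient by
(\ref{prop:convenient}), so we may check (\ref{thm:curves}.5).

Along a line we have $\Phi(h+sg,t+s\tau)=\tilde h(t+s\tau)+s\,\tilde g(t+s\tau)$.
This is smooth in $s$, and
\[
d^k_{(g,\tau)}\Phi(h,t)=\tau^k\,\tilde h^{(k)}(t)+k\,\tau^{k-1}\,\tilde g^{(k-1)}(t),
\]
where the second term is absent for $k=0$. Let $(h,t)$ and $(g,\tau)$ range over
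a bounded set. Then $|t|,|\tau|\le R$ for some $R\ge1$. By (\ref{lem:jets}.3)
there are $C$ and $\rho\ge1$ such that all $\tilde h$ and $\tilde g$ have norm at
most $C$ in $C^M_\rho([-R,R])$. Since $kN_{k-1}\le N_k$, we obtain
$|d^k_{(g,\tau)}\Phi(h,t)|\le2C(R\rho)^kN_k$.
\end{proof}

\begin{theorem}[Cartesian closedness]\label{thm:exp}
Let $M$ be a non-quasianalytic weight sequence of moderate growth.
A mapping $f:U\times W\to G$ is $C^M$ if and only if $f^\vee(x):=f(x,\cdot)$
defines a $C^M$-mapping $f^\vee:U\to C^M(W,G)$. The resulting bijection
\[
C^M(U\times W,G)\cong C^M(U,C^M(W,G))
\]
is a linear $C^M$-diffeomorphism of convenient vector spaces.
\end{theorem}

\begin{proof}
If $f^\vee$ is $C^M$, then so is $f=\ev\circ(f^\vee\times\operatorname{Id}_W)$,
by (\ref{lem:ev}).

Conversely, let $f$ be $C^M$. Clearly $f^\vee(x)\in C^M(W,G)$ for $x\in U$.
By (\ref{prop:convenient}) and (\ref{cor:curves}) we have to show that
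$\lambda\circ f^\vee\circ c_1\in\cE$ for each $C^M$-curve $c_1$ in $U$ and each
$\lambda\in C^M(W,G)^*$. The topology of $C^M(W,G)$ is initial, so by the
Hahn--Banach theorem $\lambda$ is a finite sum of functionals
\[
h\mapsto\mu(\ell\circ h\circ c_2|_J).
\]
Here $\ell\in G^*$, $c_2$ is a $C^M$-curve in $W$, $J$ is a compact interval, and
$\mu$ is linear and continuous on every $C^M_\rho(J)$. We may assume that
$\lambda$ is one of these.

By (\ref{cor:curves}), $g(s,t):=\ell(f(c_1(s),c_2(t)))$ is a $C^M$-mapping on
$\R^2$. Let $I$ be a compact interval. By (\ref{thm:curves}.4) and
\eqref{eq:mg} there are $C,\rho>0$ such that
\[
|\partial_s^i\partial_t^jg(s,t)|\le C\rho^{i+j}N_{i+j}
\le C(\sigma\rho)^{i+j}N_iN_j\qquad\text{on }I\times J .
\]
Thus $u_i(s):=\partial_s^ig(s,\cdot)|_J$ satisfies
$\|u_i(s)\|_{\sigma\rho,J}\le C(\sigma\rho)^iN_i$ for $s\in I$.
Taylor's formula in $s$, applied to each $\partial_s^i\partial_t^jg$, gives
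\[
\|u_i(s')-u_i(s)-(s'-s)u_{i+1}(s)\|_{\sigma\rho,J}
\le\tfrac12|s'-s|^2\,C(\sigma\rho)^{i+2}N_{i+2}
\]
for $s,s'\in I$. So $u_0:I\to C^M_{\sigma\rho}(J)$ is smooth with
$u_0^{(i)}=u_i$. Therefore $\lambda\circ f^\vee\circ c_1|_I=\mu\circ u_0$ lies in
$C^M_{\sigma\rho}(I)$, as required.

Finally, the evaluation at a point $(x,y)$ is bounded on both spaces.
By (\ref{thm:ubp}), applied twice for $f\mapsto f^\vee$ and once for its inverse,
both linear mappings are bounded. They are $C^M$ by (\ref{cor:curves}.2).
\end{proof}

\subsection{Remark}
Non-quasianalyticity enters only through (\ref{lem:curve}), and moderate growth
only through the estimate for $\partial_s^i\partial_t^jg$ above.
Neither hypothesis can be dropped; see \cite[3.12 and 5.4]{KMRc}.

\end{document}
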